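# Optimal Sampling Rate for Recovery of Low-Rank Matrices in a General Basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuclear norm minimization recovers a low-rank matrix from a small random subset of its coefficients. Gross proved that $O(\nu rn\log^2n)$ coefficients in any orthonormal basis suffice for an $n\times n$ matrix of rank $r$ and coherence $\nu$, whereas the lower bound has a single logarithm. The gap has been closed for bases of Pauli type and, very recently, for the standard basis. In this paper, we close it for all bases: $O(\nu rn\log n)$ coefficients suffice. The result extends to non-orthogonal and redundant frames, to isotropic random measurements, and to nonuniform sampling. In particular, every rank-$r$ matrix, however coherent, is recovered from $O(rn\log n)$ entries drawn according to its leverage scores. Likewise, $O(rn\log n)$ suitably drawn distances determine any $n$ points in $\mathbb R^r$ up to congruence. The proof is a golfing scheme whose sampling density is recomputed in every round from the local incoherence of the residual.

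## I. Introduction

Low-rank matrix recovery is the problem of finding a matrix $X$ of small rank from few linear measurements. In the basic model, $X$ is $n\times n$, the matrices $A_1,\dots,A_{n^2}$ form an orthonormal basis, and $\langle A_k,X\rangle$ is observed for $k$ in a random set $\Omega$. The standard estimate solves

$$
\operatorname*{minimize}_{W}\ \|W\|_*\quad\text{subject to}\quad \langle A_k,W\rangle=\langle A_k,X\rangle,\quad k\in\Omega. \tag{1}
$$

Let $X=U\Sigma V^*$ be a compact singular value decomposition of rank $r$. Put $P_U=UU^*$, $P_V=VV^*$, and

$$
E=UV^*,\qquad \mathcal PZ=P_UZ+ZP_V-P_UZP_V .
$$

The number of samples needed depends on how evenly $E$ and the range of $\mathcal P$ are spread over the basis.

For the standard basis, (1) is the matrix completion program of Candès and Recht [1]. Suppose the rows of $U$ and $V$ have squared norms at most $\mu r/n$. Candès and Tao [2] showed that order $\mu rn\log n$ entries are necessary. Gross [3] and Recht [4] obtained upper bounds with $\log^2n$ under an additional condition on $E$, which Chen [5] later removed. Ding and Chen [6] reached $O(\mu rn\log n\log(2\mu r))$. The optimal order $\mu rn\log n$ was recently proved by Hariri [7] and by Yan et al. [8].

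For a general basis, Gross [3] introduced the coherence conditions

$$
\max_k\|\mathcal PA_k\|_F^2\le\frac{2\nu r}{n},\qquad \max_k|\langle A_k,E\rangle|^2\le\frac{\nu r}{n^2}, \tag{2}
$$

and proved that $O(\nu rn\log^2n)$ coefficients suffice. He removed one logarithm when every basis element has small spectral norm, as in the Pauli basis. Candès and Plan [9] obtained a single logarithm for sparse vectors. Under (2), however, the second logarithm has to our knowledge remained. The results of [7], [8] concern entries of incoherent matrices and do not cover this setting.

The same loss occurs in related models. Chen et al. [10] completed arbitrary rank-$r$ matrices from $O(rn\log^2n)$ entries drawn according to leverage scores. The guarantee of Xu, Jin, and Zhou [11] for completion with side information has two logarithms. So do the guarantees of Tasissa and Lai for Euclidean distances [12] and for non-orthogonal bases [13].

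These losses have a common source. The golfing scheme [3] builds a dual certificate in about $\log n$ rounds. In every round it requires polynomially many local norms of the residual to contract simultaneously, and the union bound costs another factor $\log n$.

### A. Contributions

Our main result is that $O(\nu rn\log n)$ coefficients suffice under (2) in every orthonormal basis, and that this order is optimal. We derive it from a theorem for general frames and sampling probabilities, which also gives the other bounds in Table I. The matrix completion rate of [7], [8] is a special case.

**Table I.** Orders of sufficient sample sizes. Coherence factors are omitted in the last two rows.

| Measurements | Earlier bound | This paper |
|---|---|---|
| Any orthonormal basis | $\nu rn\log^2n$ [3] | $\nu rn\log n$ |
| Entries drawn by leverage scores | $rn\log^2n$ [10] | $rn\log n$ |
| Entries of an $N_1\times N_1$ matrix with $n$ features | $rn\log n\log N_1$ [11] | $rn\log N_1$ |
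| Pairwise distances | $rn\log^2n$ [12] | $rn\log n$ |

Our starting point is the work of Lee, Li, Jin, and Ye [14] on signals that are sparse in a transform domain. They run the golfing scheme with a transform and its dual, treating the complement of the range as in Chen and Chi [15]. Extending Krahmer and Ward [16], they draw each measurement with probability proportional to the geometric mean of its primal and dual local incoherence parameters. The cost of sampling is then an average of local parameters instead of their maximum.

We apply this principle to the *residual* of the golfing scheme. In each round, an index is sampled more densely if the current residual is large near it. A single round may need an extra factor $\log n$ at some indices. We prove, however, that the density at every index, *averaged over the rounds*, needs only a constant extra factor. All rounds therefore fit inside one sample of the optimal size. The adaptivity occurs only in the proof, and the observed set $\Omega$ is drawn in advance.

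We use several other known ideas. Golfing without isotropy also appears in [17], and dual bases for matrices in [12], [13]. The row and column norms in Section VII come from [5], [10]. Unequal batch sizes are used in [3], [9] and in recent work on coded diffraction patterns [18], [19]. In our scheme, the sampling rate also varies from index to index.

### B. Organization

Sections II and III state the results for bases and frames. Section IV gives the general theorem, and Section V specializes it to rank-one measurements. The proofs occupy Sections VI and VII, and Section VIII concludes.

### C. Notations

Matrices lie in $\mathbb F^{n_1\times n_2}$, where $\mathbb F$ is $\mathbb R$ or $\mathbb C$, and $n=\max(n_1,n_2)\ge2$. We write $\langle A,B\rangle=\operatorname{tr}(A^*B)$. The spectral, Frobenius, and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$. The map $\mathcal P$ is an orthogonal projection, and its range is denoted by $\mathcal T$. Its complement $\mathcal P^\perp Z=(I-P_U)Z(I-P_V)$ does not increase the spectral norm.

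Throughout, $X$ is a fixed matrix of rank $r\ge1$, the parameter $\beta>0$ is arbitrary, and $C$ denotes a numerical constant.

## II. Recovery of Low-Rank Matrices in a General Basis

**Theorem II.1.** Let $\{A_k\}$ be an orthonormal basis of $\mathbb F^{n\times n}$, and suppose (2) holds. Let $\Omega$ be a uniformly random set of $m$ indices. If

$$
m\ge C\nu rn(\log n+\beta),
$$

then (1) has the unique minimizer $X$ with probability at least $1-e^{-\beta}$.

*Proof.* See Section VII-B.

The next proposition shows that this order is optimal, by a variant of the coupon collector argument in [2]. It also shows that the second condition in (2), though unnecessary for the standard basis [5], cannot be dropped in general.

**Proposition II.2.** Let $\mathbb F=\mathbb C$, and let each index be sampled independently with probability $p$.

1. Suppose $\nu\ge1$ and $n/(\nu r)$ is an integer. There is an $X$ satisfying (2) in the standard basis with the following property. If $p\le\min\{1/2,\ \nu r\log n/(4n)\}$, then with probability at least $1-e^{-\sqrt n}$, other rank-$r$ matrices arbitrarily close to $X$ have the same samples and smaller nuclear norm.
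2. For every $X$ of rank $r\le n/2$, there is an orthonormal basis satisfying the first condition in (2) with $\nu=2$, for which (1) fails with probability at least $1-e^{-n/36}$ whenever $p\le1/3$.

*Proof.* See Appendix B.

The measurements need not come from a finite basis. The following is a matrix counterpart of the noiseless theorem in [9].

**Theorem II.3.** Let $A$ be a random matrix with $\mathbb E|\langle A,Z\rangle|^2=\|Z\|_F^2$ for all $Z$. Suppose that almost surely

$$
\max\left\{\|\mathcal PA\|_F^2,\ \|A\|^2/n,\ n|\langle A,E\rangle|^2\right\}\le K .
$$

If the measurement matrices in (1) are $m\ge CK(\log K+\beta)$ independent copies of $A$, then $X$ is the unique minimizer with probability at least $1-e^{-\beta}$.

*Proof.* See Section VII-B.

## III. Variable Density Sampling in a General Frame

Let $A_1,\dots,A_N$ span a subspace $\mathcal H\subset\mathbb F^{n_1\times n_2}$ containing $X$, and let $\Pi$ be the orthogonal projection onto $\mathcal H$. Fix a dual frame $\widetilde A_1,\dots,\widetilde A_N\in\mathcal H$. This means that the map $\mathcal DZ=(\langle\widetilde A_k,Z\rangle)_{k=1}^N$ satisfies

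$$
\sum_k(\mathcal DZ)_kA_k=\Pi Z\qquad\text{for all }Z. \tag{3}
$$

From now on, the minimization in (1) is over $W\in\mathcal H$. Unless stated otherwise, each $k$ belongs to $\Omega$ independently with probability $p_k$.

**Theorem III.1.** Let $\mu_k,\tilde\mu_k>0$ and $\gamma\ge1$ satisfy

$$
\mu_k\ge\max\left\{\|\mathcal PA_k\|_F^2,\ \|A_k\|^2/n\right\},\qquad
\tilde\mu_k\ge\max\left\{\|\mathcal P\widetilde A_k\|_F^2,\ n|\langle\widetilde A_k,E\rangle|^2\right\}
$$

for all $k$, and

$$
\sum_k\sqrt{\tilde\mu_k/\mu_k}\ |\langle A_k,Z\rangle|^2\le\gamma\|Z\|_F^2\qquad\text{for all }Z. \tag{4}
$$

If

$$
p_k\ge\min\left\{1,\ C\gamma\sqrt{\mu_k\tilde\mu_k}\,\big(\log(nN)+\beta\big)\right\}\qquad\text{for all }k,
$$

then (1) has the unique minimizer $X$ with probability at least $1-e^{-\beta}$.

*Proof.* See Section VII-A.

The density $\sqrt{\mu_k\tilde\mu_k}$ has the form found in [14] for sparse vectors.

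**Remark III.2.** For a Parseval frame of nonzero matrices, take $\widetilde A_k=A_k$ and $\gamma=1$, and let $\mu_k=\tilde\mu_k$ be as small as allowed. Then

$$
\sum_k\mu_k\le\dim\mathcal T+\frac{\dim\mathcal H}{n}+n\|E\|_F^2\le4rn .
$$

Thus for every such frame and every rank-$r$ matrix in its span, some density gives recovery from $O(rn\log(nN))$ coefficients in expectation. As in [10], this density depends on $X$, so using it requires upper bounds on the local parameters.

## IV. Extension to Group Incoherence Conditions

Theorem III.1 controls each coefficient of $E$ separately. For structured frames, it is better to control groups of coefficients as well, such as rows and columns.

Let $\mathcal G$ be a family of nonzero weight vectors $g\in[0,\infty)^N$, which we call groups. Assume that each index lies in the support of at least one and at most $d$ groups. For $z\in\mathbb F^N$, define

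$$
\|z\|_g=\Big(\sum_kg_k|z_k|^2\Big)^{1/2},\qquad \|z\|_{\mathcal G}=\max_{g\in\mathcal G}\|z\|_g .
$$

**Definition IV.1.** A vector $\theta\in(0,\infty)^N$ is *admissible* if every $z$ with $\|z\|_{\mathcal G}\le1$ satisfies

$$
|z_k|\max\left\{\|\mathcal D\mathcal PA_k\|_{\mathcal G},\ \|A_k\|\right\}\le\theta_k\qquad\text{for all }k, \tag{5}
$$

$$
\sum_k\frac{|z_k|^2}{\theta_k}\|\mathcal D\mathcal PA_k\|_g^2\le1\qquad\text{for all }g\in\mathcal G, \tag{6}
$$

$$
\max\Big\{\Big\|\sum_k\frac{|z_k|^2}{\theta_k}A_kA_k^*\Big\|,\ \Big\|\sum_k\frac{|z_k|^2}{\theta_k}A_k^*A_k\Big\|\Big\}\le1. \tag{7}
$$

These are the bounds on size and variance that a conventional golfing proof supplies to Bernstein's inequality. Dual certificates will lie in the space

$$
\mathcal Y_\Omega=\operatorname{span}\{A_k:k\in\Omega\}+\mathcal H^\perp .
$$

**Theorem IV.2.** Let $\theta$ be admissible, put $L=\lceil\beta+\log(6dnN^2)\rceil$, and suppose

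$$
p_k\ge\min\{1,\ 1400\,dL\,\theta_k\}\qquad\text{for all }k. \tag{8}
$$

Fix a matrix $Z$ with $\|\mathcal DZ\|_{\mathcal G}\le1$. With probability at least $1-e^{-\beta}$, both of the following hold:

- (a) $\mathcal P(\mathcal Y_\Omega)=\mathcal T$.
- (b) There is $Y\in\mathcal Y_\Omega$ with $\mathcal PY=\mathcal PZ$ and $\|Y-Z\|\le1/2$.

When $Z=E$, these properties imply that (1) has the unique minimizer $X$.

*Proof.* See Section VI.

## V. Rank-One Measurements

For the measurements in this section, no assumption on the coefficients of $E$ is needed.

### A. Entries of a Matrix

**Theorem V.1.** Suppose entry $(i,j)$ of $X$ is observed independently with probability

$$
p_{ij}\ge\min\left\{1,\ C\big(\|U^*e_i\|_2^2+\|V^*e_j\|_2^2\big)(\log n+\beta)\right\}.
$$

Then (1) has the unique minimizer $X$ with probability at least $1-e^{-\beta}$.

The right-hand sides sum to at most $Cr(n_1+n_2)(\log n+\beta)$ for every $X$.

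In completion with side information, one observes entries of $\Phi X\Psi^*$. Here $\Phi\in\mathbb F^{N_1\times n_1}$ and $\Psi\in\mathbb F^{N_2\times n_2}$ are known and have orthonormal columns. The measurement matrices are $A_{ij}=x_iy_j^*$, where $x_i=\Phi^*e_i$ and $y_j=\Psi^*e_j$.

**Theorem V.2.** Suppose that for all $i$ and $j$,

$$
\|x_i\|_2^2\le\frac{\nu_1n_1}{N_1},\quad \|y_j\|_2^2\le\frac{\nu_1n_2}{N_2},\quad
\|U^*x_i\|_2^2\le\frac{\nu_0r}{N_1},\quad \|V^*y_j\|_2^2\le\frac{\nu_0r}{N_2}.
$$

Let each entry be observed independently with probability $p$. If

$$
pN_1N_2\ge C\nu_0\nu_1r(n_1+n_2)\big(\log(N_1N_2)+\beta\big),
$$

then (1) has the unique minimizer $X$ with probability at least $1-e^{-\beta}$.

*Proof of Theorems V.1 and V.2.* See Section VII-C.

### B. Euclidean Distances

Let $q_1,\dots,q_n$ span $\mathbb R^r$ and sum to zero, and let $X$ be their Gram matrix. Define the affine leverage scores $\ell_i=(P_U)_{ii}+1/n$, whose sum is $r+1$.

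**Theorem V.3.** Suppose each distance $\|q_i-q_j\|_2$ is observed independently with probability

$$
p_{ij}\ge\min\{1,\ C(\ell_i+\ell_j)(\log n+\beta)\}.
$$

With probability at least $1-e^{-\beta}$, every configuration in any Euclidean space that has the observed distances is congruent to $q_1,\dots,q_n$.

*Proof.* See Section VII-D.

In other words, the sampled framework is universally rigid, and a semidefinite feasibility problem recovers it. If $\ell_i\le\nu r/n$ for all $i$, uniform sampling of $O(\nu rn\log n)$ distances suffices.

## VI. Proof of Theorem IV.2

We use two lemmas. The first is the usual dual certificate criterion, as in [1].

**Lemma VI.1 (Uniqueness from a Certificate).** If (a) and (b) hold with $Z=E$, then (1) has the unique minimizer $X$.

*Proof.* See Section VI-A.

Put $\omega_k=1/\|e_k\|_{\mathcal G}$ and $F_k=(\omega_k/\theta_k)\mathcal PA_k$. Taking $z=\omega_ke_k$ in (5) gives

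$$
\|\mathcal DF_k\|_{\mathcal G}\le1,\qquad \frac{\omega_k}{\theta_k}\|A_k\|\le1. \tag{9}
$$

**Lemma VI.2 (An Approximate Certificate).** Assume the hypotheses of Theorem IV.2. With probability at least $1-(dN+2n)e^{-L}$, there are $Y\in\mathcal Y_\Omega$ and $c\in\mathbb F^N$ such that

$$
\mathcal P(Z-Y)=\sum_kc_kF_k,\qquad \|c\|_1\le\frac12,\qquad \|\mathcal P^\perp(Y-Z)\|\le\frac14 .
$$

*Proof.* See Section VI-B.

We now deduce the theorem. By (9), Lemma VI.2 applies to each of $Z,F_1,\dots,F_N$. Its conclusion is a property of $\Omega$ alone. Hence all $N+1$ conclusions hold except with probability

$$
(N+1)(dN+2n)e^{-L}\le6dnN^2e^{-L}\le e^{-\beta}.
$$

Let $Y_0,Y_1,\dots,Y_N$ be the resulting matrices, and let $c^{(0)},c^{(1)},\dots,c^{(N)}$ be the resulting vectors. Let $R$ have columns $c^{(1)},\dots,c^{(N)}$. Since $F_k\in\mathcal T$, every $a\in\mathbb F^N$ satisfies

$$
\mathcal P\sum_{k=1}^Na_kY_k=\sum_{k=1}^N\big((I-R)a\big)_kF_k,\qquad
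\Big\|\mathcal P^\perp\sum_{k=1}^Na_kY_k\Big\|\le\frac{\|a\|_1}{4}. \tag{10}
$$

The norm of $R$ on $\ell_1$ is at most $1/2$. So $I-R$ has an inverse of norm at most $2$ on $\ell_1$.

By (10), the space $\mathcal P(\mathcal Y_\Omega)$ contains every $F_k$, and hence contains $\mathcal P(\mathcal H)$. It also contains $\mathcal P(\mathcal H^\perp)$. This proves (a).

For (b), take $a=(I-R)^{-1}c^{(0)}$ and $Y=Y_0+\sum_ka_kY_k$. Then $\|a\|_1\le1$ and $\mathcal PY=\mathcal PZ$. Therefore

$$
\|Y-Z\|=\|\mathcal P^\perp(Y-Z)\|\le\tfrac14+\tfrac14 .
$$

Lemma VI.1 gives the last assertion of the theorem. ∎

### A. Proof of Lemma VI.1

First, (a) implies

$$
H\in\mathcal T\ \text{ and }\ H\perp\mathcal Y_\Omega\quad\Longrightarrow\quad H=0. \tag{11}
$$

Indeed, $H=\mathcal PY'$ for some $Y'\in\mathcal Y_\Omega$, so $\|H\|_F^2=\langle Y',H\rangle=0$.

Let $X+H$ be feasible for (1). Then $H\perp\mathcal Y_\Omega$, and (b) gives $\langle E,H\rangle=-\langle Y-E,\mathcal P^\perp H\rangle$. The subgradient inequality for the nuclear norm yields

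$$
\|X+H\|_*\ge\|X\|_*+\operatorname{Re}\langle E,H\rangle+\|\mathcal P^\perp H\|_*\ge\|X\|_*+\tfrac12\|\mathcal P^\perp H\|_* .
$$

If $X+H$ is a minimizer, then $H\in\mathcal T$, and (11) gives $H=0$. ∎

### B. Proof of Lemma VI.2

**Step 1: Construction.** Put $\kappa=200$ and $\rho_k=\min\{1,\kappa\theta_k\}$. Give each index $k$ an infinite list of Bernoulli variables with mean $\rho_k$, all independent. We call these variables trials.

Let $\Omega_0$ consist of the indices with a success among their first $7dL$ trials. By (8),

$$
\mathbb P(k\in\Omega_0)\le\min\{1,\ 7dL\rho_k\}\le p_k .
$$

We may therefore couple the two sets so that $\Omega_0\subset\Omega$.

Start from $Z_0=Z$. Given $Z_t$, define its coefficients, a target scale, and the *load* of each group by

$$
z_t=\mathcal DZ_t,\qquad \epsilon_t=\frac{2^{-t}}{L},\qquad \lambda_{g,t}=\frac{\|z_t\|_g}{\epsilon_t}.
$$

In particular, $\lambda_{g,0}\le L$. In round $t=0,\dots,2L-1$, index $k$ reads its next

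$$
b_{k,t}=\max\Big\{1,\ \Big\lceil\max_{g:\,g_k>0}\lambda_{g,t}\Big\rceil\Big\} \tag{12}
$$

unread trials. Let $s_{k,t}$ be the number of successes among them, and set

$$
\Delta_t=\sum_k\Big(\frac{s_{k,t}}{\rho_kb_{k,t}}-1\Big)z_{t,k}A_k,\qquad Z_{t+1}=-\mathcal P\Delta_t .
$$

Finally, put $Y=\sum_{t<2L}(Z_t+\Delta_t)$. The sum telescopes under $\mathcal P$, and $Z_t\in\mathcal T$ for $t\ge1$. Hence

$$
\mathcal P(Z-Y)=Z_{2L},\qquad \mathcal P^\perp(Y-Z)=\mathcal P^\perp\sum_{t<2L}\Delta_t . \tag{13}
$$

By (3),

$$
Z_t+\Delta_t=(I-\Pi)Z_t+\sum_k\frac{s_{k,t}}{\rho_kb_{k,t}}z_{t,k}A_k .
$$

Thus $Y\in\mathcal Y_\Omega$ whenever no index reads more than $7dL$ trials in total.

Let $\mathbb E_t$ denote expectation conditional on the history before round $t$. The event that this history takes a given value depends only on the trials it reads. Conditionally, the trials of round $t$ are therefore independent and have their original laws. There are only finitely many possible histories, so all quantities below are bounded.

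**Step 2: Estimates for one round.** A trial $\delta$ read by index $k$ in round $t$ contributes $\chi A_k$ to $\Delta_t$, where

$$
\chi=\frac{(\delta-\rho_k)\,z_{t,k}}{\rho_kb_{k,t}} .
$$

This scalar has conditional mean zero, and it vanishes if $\rho_k=1$.

Choose a group $g$ with $g_k=\omega_k^{-2}$. By (12), $|z_{t,k}|\le\omega_k\|z_t\|_g\le\omega_k\epsilon_tb_{k,t}$. Writing $u_{k,t}=|z_{t,k}|^2/(\epsilon_t^2b_{k,t})$, we obtain

$$
|\chi|\le\frac{\epsilon_t\omega_k}{\kappa\theta_k},\qquad
\sum_{\text{trials of }k\text{ in round }t}\mathbb E_t|\chi|^2\le\frac{\epsilon_t^2u_{k,t}}{\kappa\theta_k}. \tag{14}
$$

For any group $g$, we have $b_{k,t}\ge\max\{1,\lambda_{g,t}\}$ on the support of $g$. It follows that

$$
\sum_kg_ku_{k,t}\le\frac{\lambda_{g,t}^2}{\max\{1,\lambda_{g,t}\}}\le\lambda_{g,t}. \tag{15}
$$

This is the purpose of the variable density. It keeps the summands bounded and makes their variance linear, instead of quadratic, in the load.

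Now $z_{t+1}/\epsilon_{t+1}$ is a sum of conditionally independent, centered vectors $-(2\chi/\epsilon_t)\mathcal D\mathcal PA_k$. By (9) and (14), each has $g$-seminorm at most $2/\kappa\le1$. Their second moments in this seminorm sum to at most

$$
v_{g,t}=\frac4\kappa\sum_k\frac{u_{k,t}}{\theta_k}\|\mathcal D\mathcal PA_k\|_g^2 .
$$

Lemma A.1 and the inequality $e^x\le2\cosh x$ give

$$
\mathbb E_t\,e^{\lambda_{g,t+1}}\le2e^{v_{g,t}}. \tag{16}
$$

**Step 3: The total load.** The quantity $v_{g,t}$ is determined before round $t$. Iterating (16) gives

$$
\mathbb E\exp\Big(\sum_{t<2L}(\lambda_{g,t+1}-v_{g,t})\Big)\le4^L\le e^{2L}.
$$

There are at most $dN$ groups. By Markov's inequality, except with probability $dNe^{-L}$,

$$
\sum_{t=1}^{2L}\lambda_{g,t}\le3L+\sum_{t<2L}v_{g,t}\qquad\text{for all }g. \tag{17}
$$

Define

$$
\Lambda=\max_g\sum_{t=0}^{2L}\lambda_{g,t},\qquad u_k=\sum_{t<2L}u_{k,t}.
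$$

Summing (15) over $t$ shows that the vector $(\sqrt{u_k})_k$ has squared $\mathcal G$-norm at most $\Lambda$. Condition (6) is deterministic and applies to this vector after rescaling. Hence $\sum_{t<2L}v_{g,t}\le4\Lambda/\kappa$ for every $g$.

Together with (17) and $\lambda_{g,0}\le L$, this gives $\Lambda\le4L+\Lambda/50$. Consequently,

$$
\mathbb P(\Lambda>5L)\le dNe^{-L}. \tag{18}
$$

When $\Lambda\le5L$, each index reads at most

$$
\sum_{t<2L}b_{k,t}\le2L+\sum_{g:\,g_k>0}\ \sum_{t<2L}\lambda_{g,t}\le2L+5dL\le7dL
$$

trials. On this event, $Y\in\mathcal Y_\Omega$.

**Step 4: The spectral norm.** Reveal the trials one at a time, and pad with zero increments to obtain a fixed length. Then $\sum_{t<2L}\Delta_t$ is the final value of a matrix martingale. By (9) and (14), its increments have norm at most $1/(\kappa L)$. Its two predictable quadratic variations are dominated by

$$
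\frac1{\kappa L^2}\sum_k\frac{u_k}{\theta_k}A_kA_k^*\qquad\text{and}\qquad\frac1{\kappa L^2}\sum_k\frac{u_k}{\theta_k}A_k^*A_k .
$$

By (7), both have norm at most $\Lambda/(\kappa L^2)$. Theorem A.2 therefore gives

$$
\mathbb P\Big(\Big\|\sum_{t<2L}\Delta_t\Big\|\ge\frac14,\ \Lambda\le5L\Big)\le2n\exp\Big(-\frac{\kappa L}{32(5+1/12)}\Big)\le2ne^{-L}. \tag{19}
$$

**Step 5: The last residual.** Suppose $\Lambda\le5L$, so that $b_{k,2L-1}\le5L$. By (14), we can write $Z_{2L}=-\mathcal P\Delta_{2L-1}=\sum_kc_kF_k$ with

$$
|c_k|\le\frac{b_{k,2L-1}\,\epsilon_{2L-1}}{\kappa}\le\frac{10\cdot4^{-L}}{\kappa}\le\frac1{2N}.
$$

Thus $\|c\|_1\le1/2$. The lemma now follows from (13), (18), and (19). ∎

## VII. Proofs for the Recovery Theorems

### A. Proof of Theorem III.1

Use one group for each index, so that $d=1$, with

$$
\|z\|_{\mathcal G}=\max_k|z_k|\sqrt{n/\tilde\mu_k}.
$$

Then $\|\mathcal DE\|_{\mathcal G}\le1$. We check that $\theta_k=\gamma\sqrt{\mu_k\tilde\mu_k}$ is admissible.

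Let $\|z\|_{\mathcal G}\le1$. By the Cauchy–Schwarz inequality, $|\langle\widetilde A_j,\mathcal PA_k\rangle|\le\sqrt{\tilde\mu_j\mu_k}$. Hence both $\|\mathcal D\mathcal PA_k\|_{\mathcal G}$ and $\|A_k\|$ are at most $\sqrt{n\mu_k}$. Since $|z_k|\le\sqrt{\tilde\mu_k/n}$, this proves (5).

By (4), every matrix $W$ satisfies

$$
\sum_k\frac{|z_k|^2}{\theta_k}|\langle A_k,W\rangle|^2\le\frac{\|W\|_F^2}{n}.
$$

Taking $W=\sqrt{n/\tilde\mu_j}\,\mathcal P\widetilde A_j$ gives (6). Taking $W=ve_j^*$ for a unit vector $v$ and summing over $j$ gives the first bound in (7). The second is symmetric. Apply Theorem IV.2 with $Z=E$. ∎

### B. Proofs of Theorems II.1 and II.3

We first compare two sampling models. Unique recovery is preserved when $\Omega$ grows. Independent sampling with $p=m/(2N)$ selects at most $m$ indices with probability at least $1/2$. Hence the failure probability for a uniformly random $m$-set is at most twice that for independent sampling with this $p$.

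For Theorem II.1, summing the second condition in (2) over $k$ shows that $\nu\ge1$. Also $\|A_k\|\le1$. Thus Theorem III.1 applies with $\widetilde A_k=A_k$, $\mu_k=\tilde\mu_k=2\nu r/n$, $\gamma=1$, and $\beta+\log2$ in place of $\beta$. The comparison above finishes the proof.

For Theorem II.3, isotropy gives $K\ge nr$ and $\mathbb E\|A\|_F^2\le n^2$. Moreover, $\|A\|_F^2\le n\|A\|^2\le n^2K$. Put $N=\lceil8e^\beta n^8K\rceil$, and let $A_1,\dots,A_N$ be independent copies of $A/\sqrt N$.

The frame operator $\mathcal SZ=\sum_k\langle A_k,Z\rangle A_k$ has mean $I$. Its variance in the Hilbert–Schmidt norm is at most $\mathbb E\|A\|_F^4/N\le n^4K/N$. By Chebyshev's inequality, $\|\mathcal S-I\|\le1/(2n^2)$ except with probability $e^{-\beta}/2$.

Condition on a frame with this property. Then $\|\mathcal S^{-1}-I\|\le n^{-2}$, and the dual frame $\widetilde A_k=\mathcal S^{-1}A_k$ satisfies

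$$
\|\widetilde A_k-A_k\|_F\le n^{-1}\sqrt{K/N}.
$$

Since $\|E\|_F\le\sqrt n$, Theorem III.1 applies with $\mu_k=\tilde\mu_k=4K/N$ and $\gamma=2$. Note that $\log(nN)=O(\log K+\beta)$.

If $m\le N$, a uniformly random $m$-subset of this frame therefore gives recovery except with probability $e^{-\beta}/2$. Before conditioning, such a subset consists of $m$ independent copies of $A/\sqrt N$, which proves the claim. If $m>N$, the invertibility of $\mathcal S$ already implies recovery. ∎

### C. Proofs of Theorems V.1 and V.2

We treat both theorems together. Let $\{x_i\}$ and $\{y_j\}$ be Parseval frames. Then $A_{ij}=x_iy_j^*$ is its own dual frame, and $(\mathcal DZ)_{ij}=x_i^*Zy_j$.

Choose positive numbers $\alpha_i\le a_i$ with $\|x_i\|_2^2\le a_i$ and $\|U^*x_i\|_2^2\le\alpha_i$, such that

$$
\alpha_i/a_i=\alpha_l/a_l\qquad\text{whenever }x_l^*x_i\ne0. \tag{20}
$$

Choose $\alpha'_j\le a'_j$ in the same way for $y_j$ and $V$. Put $\vartheta_{ij}=\alpha_ia'_j+a_i\alpha'_j$.

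Use entries, rows, and columns as groups, so that $d=3$. The weights are such that $\|z\|_{\mathcal G}\le1$ means

$$
|z_{ij}|^2\le\alpha_i\alpha'_j,\qquad \sum_j|z_{ij}|^2\le\alpha_i,\qquad \sum_i|z_{ij}|^2\le\alpha'_j . \tag{21}
$$

The vector $\mathcal DE$ satisfies (21). We show that $\theta=9\vartheta$ is admissible.

Let $z$ satisfy (21), and put $w_{ij}=|z_{ij}|^2/\vartheta_{ij}$. Since $\vartheta_{ij}\ge a_i\alpha_j'$,

$$
\sum_iw_{ij}a_i\le1,\qquad \sum_jw_{ij}\alpha'_j\le\frac{\alpha_i}{a_i}. \tag{22}
$$

The first inequality gives $\sum_{i,j}w_{ij}A_{ij}^*A_{ij}\preceq\sum_jy_jy_j^*=I$. By symmetry, (7) holds. Also, $|z_{ij}|\|A_{ij}\|\le(\alpha_i\alpha'_ja_ia'_j)^{1/2}\le\vartheta_{ij}$.

It remains to estimate

$$
\mathcal PA_{ij}=P_Ux_iy_j^*+x_iy_j^*P_V-P_Ux_iy_j^*P_V .
$$

We claim that each of these three terms, denoted by $R_{ij}$, satisfies for every group $g$

$$
|z_{ij}|\,\|\mathcal DR_{ij}\|_g\le\vartheta_{ij},\qquad \sum_{i,j}w_{ij}\|\mathcal DR_{ij}\|_g^2\le1. \tag{23}
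$$

Consider first $R_{ij}=x_iy_j^*P_V$.

*Row groups.* For row $l$, we have $\|\mathcal DR_{ij}\|_g^2\le|x_l^*x_i|^2\alpha'_j/\alpha_l$. By (20), this is at most $a_i^2\alpha'_j/\alpha_i$, which gives the first bound in (23). By (22) and (20), the weighted sum is at most

$$
\sum_i\frac{|x_l^*x_i|^2}{\alpha_l}\cdot\frac{\alpha_i}{a_i}=\frac{\|x_l\|_2^2}{a_l}\le1 .
$$

*Column groups.* For column $l$, we have $\|\mathcal DR_{ij}\|_g^2\le a_i|y_j^*P_Vy_l|^2/\alpha'_l\le a_i\alpha'_j$. The first bound follows because $\alpha_i\le a_i$. By (22), the weighted sum is at most $\sum_j|y_j^*P_Vy_l|^2/\alpha'_l\le1$.

*Entry groups.* Since $|y_j^*P_Vy_l|^2\le\alpha'_l\|P_Vy_j\|_2^2$, the seminorm of an entry is at most that of its row.

The term $P_Ux_iy_j^*$ is symmetric. For the third term, the row seminorms are dominated by those of the first term, and the column seminorms by those of the second. Its entry seminorms are again dominated by its row seminorms. This proves (23). The triangle inequality now gives (5) and (6) for $\theta=9\vartheta$, so Theorem IV.2 applies with $Z=E$.

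For Theorem V.1, use the standard bases with $a_i=a'_j=1$, $\alpha_i=\|U^*e_i\|_2^2$, and $\alpha'_j=\|V^*e_j\|_2^2$. Condition (20) is automatic. If some scores vanish, replace them by $\eta>0$, increase the probabilities accordingly, and let $\eta\to0$. The success probability is continuous in $(p_{ij})$.

For Theorem V.2, take $a_i=\nu_1n_1/N_1$ and $\alpha_i=\min\{a_i,\nu_0r/N_1\}$, and similarly for the columns. Then (20) holds, and $\vartheta_{ij}\le\nu_0\nu_1r(n_1+n_2)/(N_1N_2)$. ∎

### D. Proof of Theorem V.3

Let $\mathcal H$ be the space of real symmetric matrices with zero row sums. For $i<j$, put $f=e_i-e_j$ and $A_{ij}=ff^\top$. Then $\langle A_{ij},X\rangle=\|q_i-q_j\|_2^2$. These matrices form a basis of $\mathcal H$, and $(\mathcal DZ)_{ij}=-Z_{ij}$ for $Z\in\mathcal H$.

Index coefficients by unordered pairs. Choose groups, with $d=3$, so that $\|z\|_{\mathcal G}\le1$ means

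$$
z_{ij}^2\le\ell_i\ell_j,\qquad \sum_{j\ne i}z_{ij}^2\le\ell_i .
$$

Put $\vartheta_{ij}=\ell_i+\ell_j$. We show that $\theta=36\vartheta$ is admissible.

For such a $z$, the weights $w_{ij}=z_{ij}^2/\vartheta_{ij}$ have row sums at most one. Hence

$$
\sum_{i<j}w_{ij}A_{ij}\preceq2I. \tag{24}
$$

Since $A_{ij}^2=2A_{ij}$, this gives (7). Also $|z_{ij}|\|A_{ij}\|\le2\sqrt{\ell_i\ell_j}\le\vartheta_{ij}$.

Put $h=P_Uf$. Then $\|h\|_2^2\le\min\{2,2\vartheta_{ij}\}$, $h_l^2\le\ell_l\|h\|_2^2$, and

$$
\mathcal PA_{ij}=hf^\top+fh^\top-hh^\top\in\mathcal H .
$$

Define the following quantities, which depend on $(i,j)$:

$$
\sigma_l=2h_l^2/\ell_l,\qquad \tau_l=f_l^2\|h\|_2^2/\ell_l .
$$

For the three terms, the squared norms of row $l$, divided by $\ell_l$, are at most $\sigma_l,\tau_l,\sigma_l$, respectively. The squared $(l,l')$ entries, divided by $\ell_l\ell_{l'}$, are at most $\tau_{l'},\tau_l,\sigma_l$.

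We have $\sigma_l\le4$, and $\tau_l=0$ unless $l\in\{i,j\}$. Therefore $z_{ij}^2\max\{\sigma_l,\tau_l\}\le2\vartheta_{ij}^2$. Using (24) for the first sum below,

$$
\sum_{i<j}w_{ij}\sigma_l\le\frac{4\|P_Ue_l\|_2^2}{\ell_l}\le4,\qquad
\sum_{i<j}w_{ij}\tau_l\le\frac2{\ell_l}\sum_{j\ne l}z_{lj}^2\le2 .
$$

The triangle inequality gives (5) and (6) for $\theta=36\vartheta$.

The rest is the stress matrix argument of Connelly [20]. The matrix $Q=P_U+\mathbf 1\mathbf 1^\top/n$ is an orthogonal projection with diagonal $(\ell_i)$. Thus $Z=I-Q\in\mathcal H$ satisfies $\|\mathcal DZ\|_{\mathcal G}\le1$ and $\mathcal PZ=0$. With probability at least $1-e^{-\beta}$, Theorem IV.2 gives (a) and a matrix $Y\in\mathcal Y_\Omega$ with $\mathcal PY=0$ and $\|Y-Z\|\le1/2$.

Let $X'$ be the centered Gram matrix of another configuration with the observed distances. Then $H=X'-X$ is orthogonal to $\mathcal Y_\Omega$. The matrix $B=\mathcal P^\perp H=\mathcal P^\perp X'$ is positive semidefinite and satisfies $QB=0$. Hence

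$$
0=\langle Y,H\rangle=\langle Y,B\rangle=\operatorname{tr}B+\langle Y-Z,B\rangle\ge\tfrac12\operatorname{tr}B .
$$

So $B=0$, and (11) gives $X'=X$. ∎

## VIII. Conclusion

We showed that nuclear norm minimization recovers a matrix of coherence $\nu$ from $O(\nu rn\log n)$ random coefficients in any orthonormal basis, which is the optimal order. The argument applies variable density sampling to the residual of the golfing scheme and takes a single union bound for all rounds. It also gives one logarithm for general frames, leverage score sampling, side information, and Euclidean distances. Our guarantees concern a fixed matrix and exact measurements. We have not determined the sharp constants or the optimal error under noise in a general basis.

## Appendix A. Concentration Inequalities

The first inequality is a special case of a result of Pinelis [21]. We include its short proof, since its independence of the dimension is essential in (16).

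**Lemma A.1.** Let $\xi_1,\dots,\xi_s$ be independent, centered random vectors in a Euclidean space, with $\|\xi_j\|_2\le1$. Then

$$
\mathbb E\cosh\Big\|\sum_j\xi_j\Big\|_2\le\exp\Big(\sum_j\mathbb E\|\xi_j\|_2^2\Big).
$$

*Proof.* Regard the space as real, and put $\phi(x)=\cosh\|x\|_2$. This function is smooth, and its Hessian is at most $\phi(x)I$, because $\sinh a\le a\cosh a$ for $a\ge0$. Also $\phi(x+t\xi_j)\le e^t\phi(x)$ for $t\ge0$. Taylor's formula gives

$$
\mathbb E\phi(x+\xi_j)\le\phi(x)\Big(1+\mathbb E\|\xi_j\|_2^2\int_0^1(1-t)e^t\,dt\Big).
$$

The integral equals $e-2<1$. Apply this bound to each summand in turn. ∎

**Theorem A.2 (Matrix Freedman Inequality [22, Corollary 1.3]).** Let $D_1,\dots,D_s$ be martingale differences in $\mathbb F^{n_1\times n_2}$ with $\|D_j\|\le R$ almost surely. Let $\mathbb E_{j-1}$ denote expectation conditional on the first $j-1$ steps, and put

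$$
W=\max\Big\{\Big\|\sum_j\mathbb E_{j-1}D_jD_j^*\Big\|,\ \Big\|\sum_j\mathbb E_{j-1}D_j^*D_j\Big\|\Big\}.
$$

For all $\tau,\sigma>0$,

$$
\mathbb P\Big(\Big\|\sum_jD_j\Big\|\ge\tau,\ W\le\sigma^2\Big)\le(n_1+n_2)\exp\Big(-\frac{\tau^2/2}{\sigma^2+R\tau/3}\Big).
$$

## Appendix B. Proof of Proposition II.2

**Part 1.** Put $s=n/(\nu r)$. Let $U$ consist of $r$ columns of the unitary discrete Fourier transform matrix. Let the columns $v_1,\dots,v_r$ of $V$ be normalized indicators of disjoint sets of size $s$. For $X=UV^*$,

$$
\|\mathcal P(e_ie_j^*)\|_F^2\le\frac rn+\frac1s,\qquad |E_{ij}|^2\le\frac1{ns},
$$

so (2) holds.

The $nr$ matrices $e_iv_k^*$ have disjoint supports. Each support is entirely unobserved with probability $(1-p)^s\ge e^{-2ps}\ge n^{-1/2}$. Hence at least one is unobserved with probability at least $1-e^{-\sqrt n}$.

For such a pair $(i,k)$ and small $c\in\mathbb C$, the matrix $X+ce_iv_k^*$ has rank $r$ and the same samples as $X$. Its nuclear norm is $r+\operatorname{Re}(c\,\overline{U_{ik}})+O(|c|^2)$. Since $U_{ik}\ne0$, suitable arbitrarily small $c$ make this less than $r$.

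**Part 2.** Choose a unit vector $u$ orthogonal to the columns of $U$, and orthonormal vectors $v_1,\dots,v_{n-r}$ orthogonal to the columns of $V$. Put $M=n-r+1$, $B_0=E/\sqrt r$, and $B_j=uv_j^*$. Define the first $M$ basis elements by

$$
A_k=M^{-1/2}\sum_{j=0}^{M-1}e^{2\pi\mathrm ijk/M}B_j .
$$

Then $\|\mathcal PA_k\|_F^2=1/M\le2/n$.

The orthogonal complement of their span is invariant under $\mathcal P$. Complete the basis by applying a discrete Fourier transform to an orthonormal eigenbasis of $\mathcal P$ in that complement. The resulting elements satisfy $\|\mathcal PA_k\|_F^2\le2rn/(n^2-M)\le4r/n$.

Let $S$ be the set of unobserved indices among the first $M$, and put $\eta=|S|/M$. By Hoeffding's inequality, $\eta>1/2$ with probability at least $1-e^{-n/36}$.

On this event, let $H=-|S|^{-1/2}\sum_{k\in S}A_k$. This matrix has zero samples and $\mathcal PH=-\sqrt\eta\,B_0$. Moreover, $\mathcal P^\perp H$ has rank at most one and Frobenius norm $\sqrt{1-\eta}$. For small $c>0$,

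$$
\|X+cH\|_*=\|X\|_*-c\sqrt{\eta r}+c\sqrt{1-\eta}<\|X\|_* .\qquad∎
$$
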